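\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ccs}{\mathbb{S}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\thh}{\tilde{H}}
\newcommand{\mb}[1]{\mathbf{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{On Minimal Cycles in Lusztig--Dupont Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_V$ be the complex of flags in an $n$-dimensional vector space $V$, and let $\frakg$ be the local system that assigns to a flag its smallest member. Meshulam and Zerbib showed that over a finite field, the smallest nonzero cycles in $\cd^k(V)=\thh_{n-k-1}(X_V;\wedge^k\frakg)$ consist of $\frac{(n-k+2)!}{2}$ simplices. We give a short proof, valid over every field, that uses only the definition of the boundary map. The nerve lemma and the homology computations of the original proof are replaced by the remark that two distinct hyperplanes share just one subspace of codimension two. The same remark leads to an explicit basis of $\cd^k(V)$ for every $k$.
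\end{abstract}

\section{Introduction}
\label{s:intro}

Let $V$ be a vector space of dimension $n\geq 2$ over a field $\KK$. The \emph{flag complex} $X_V$, also known as the building of $GL(V)$, has a simplex $[U_0\subset\cdots\subset U_p]$ for each strictly increasing chain of nonzero proper subspaces of $V$. By the Solomon--Tits theorem, its reduced homology with constant coefficients is concentrated in degree $n-2$. For $\KK=\FF_q$, Smith and Yoshiara found that the least number of simplices in a nonzero cycle of this degree is $n!$ (see Theorems 1.1 and 1.3 in \cite{MZ}).

Our subject is the corresponding question for twisted coefficients. Fix $1\leq k\leq n-1$. The local system $\wedge^k\frakg$ assigns the space $\wedge^kU_0$ to the simplex $[U_0\subset\cdots\subset U_p]$, and $\wedge^kV$ to the empty simplex. We regard all these spaces as subspaces of $\wedge^kV$. A \emph{$p$-chain} is a finite sum $z=\sum z(\sigma)\sigma$ over $p$-simplices, with $z(\sigma)\in\wedge^k\frakg(\sigma)$, and $\supp(z)$ is the set of simplices whose coefficient is nonzero. The boundary map is
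$$
\partial\big(\xi\,[U_0\subset\cdots\subset U_p]\big)=\sum_{i=0}^p(-1)^i\,\xi\,[U_0\subset\cdots\subset\widehat{U_i}\subset\cdots\subset U_p].
$$
The resulting reduced homology was studied by Lusztig \cite{L74} for $k=1$, in connection with the discrete series of $GL_n(\FF_q)$, and by Dupont \cite{D82} for general $k$, in connection with scissors congruences. Their work singles out the module
$$
\cd^k(V)=\thh_{n-k-1}(X_V;\wedge^k\frakg).
$$
Meshulam and Zerbib (Theorem 1.6 in \cite{MZ}) proved the following for $\KK=\FF_q$.

\begin{theorem}[Meshulam--Zerbib]
\label{t:min}
For every $1\leq k\leq n-1$,
$$
\min\big\{|\supp(z)|:0\neq z\in\cd^k(V)\big\}=\frac{(n-k+2)!}{2}.
$$
\end{theorem}

We give an elementary proof of Theorem \ref{t:min} over an arbitrary field. As in \cite{MZ}, the lower bound is obtained by sorting the flags of a cycle according to their hyperplane and applying induction to each part. The difficulty is to show that at least $n-k+2$ hyperplanes occur. In \cite{MZ} this is done with a nerve lemma for local systems, derived from the Mayer--Vietoris spectral sequence, together with an acyclicity lemma of Lusztig and a vanishing result for twisted homology of a simplex. A similar count for lattices with constant coefficients was obtained by Athanasiadis \cite{A}, using the Mayer--Vietoris sequence and the crosscut theorem.

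Here we make the number of hyperplanes part of the induction hypothesis. The induction step is then modelled on the familiar proof that a $d$-polytope has at least $d+1$ facets: fix one facet, and look across each of its own facets. The upper bound is attained on the same configuration of flags as in \cite{MZ}. We write the cycle in a form that needs no Hodge star, and whose boundary cancels under a single pairing of terms.

The key step has a second use. Meshulam and Zerbib constructed bases of $\cd^1(V)$ and $\cd^{n-1}(V)$, and asked for bases for the remaining values of $k$. Theorem \ref{t:basis} below provides one for every $k$. Counting its elements recovers their dimension formula (Theorem 1.5 in \cite{MZ}).

\begin{theorem}[Meshulam--Zerbib]
\label{t:dim}
If $\KK=\FF_q$, then
$$
\dim\cd^k(V)=\sum_{n>\alpha_1>\cdots>\alpha_{n-k}\geq1}\ \prod_{j=1}^{n-k}(q^{\alpha_j}-1).
$$
\end{theorem}

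\noindent
The case $k=1$ is due to Lusztig \cite{L74}. The proof in \cite{MZ} relies on an exact sequence of Dupont, and Everitt and Turner \cite{ET} computed the dimension for general hyperplane arrangements by deletion and restriction. Our arguments use none of the results mentioned above.

Section \ref{s:min} contains the entire proof of Theorem \ref{t:min}. Section \ref{s:basis} is a supplement, in which we construct the basis and deduce Theorem \ref{t:dim}. Section \ref{s:conc} closes with a remark and a question.

\section{Minimal Cycles in $\cd^k(V)$}
\label{s:min}

We begin by spelling out the cycle condition. A \emph{$k$-flag} is a simplex $[V_k\subset\cdots\subset V_{n-1}]$ with $\dim V_j=j$. Every other simplex of dimension at least $n-k-1$ starts with a space of dimension less than $k$, so its coefficient space is zero. Hence $\cd^k(V)$ is simply the space of cycles supported on $k$-flags. Let $\delta_j$ be the linear map that erases $V_j$ from each $k$-flag and keeps the coefficient. Then $\partial=\sum_j(-1)^{j-k}\delta_j$. A face determines which dimension was erased, so a chain $z$ on $k$-flags satisfies
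\begin{equation}
\label{e:cycle}
z\in\cd^k(V)\quad\Longleftrightarrow\quad\delta_jz=0\ \text{ for all }k\leq j\leq n-1.
\end{equation}
Throughout this section $m=n-k+2$ and $[i]=\{1,\ldots,i\}$.

\subsection{The Upper Bound}

Choose a basis $a_1,\ldots,a_{k-1},p_1,\ldots,p_{m-1}$ of $V$. Put $p_m=0$ and $\omega=a_1\wedge\cdots\wedge a_{k-1}$, where $\omega=1$ if $k=1$. For a nonempty $I\subseteq[m]$ let
$$
V_I=\langle a_1,\ldots,a_{k-1}\rangle+\langle p_i-p_j:i,j\in I\rangle.
$$
The points $p_i$ are affinely independent modulo $\langle a_1,\ldots,a_{k-1}\rangle$. Thus $\dim V_I=k+|I|-2$, and for $i\neq j$ we have $p_i-p_j\in V_I$ only if $i,j\in I$. Each permutation $\pi\in\ccs_m$ therefore gives a $k$-flag
$$
F_\pi=[V_{\pi([2])}\subset V_{\pi([3])}\subset\cdots\subset V_{\pi([m-1])}],
$$
and two permutations give the same flag exactly when they agree up to exchanging the first two values. Define
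\begin{equation}
\label{e:gamma}
\gamma=\sum_{\pi\text{ even}}\big(\omega\wedge(p_{\pi(1)}-p_{\pi(2)})\big)F_\pi
=\sum_{\pi\in\ccs_m}\sgn(\pi)\,(\omega\wedge p_{\pi(1)})\,F_\pi .
\end{equation}
This formula imitates the Hadwiger invariants of a Euclidean simplex (cf.\ \cite{D82}).

\begin{proposition}
$\gamma\in\cd^k(V)$ and $|\supp(\gamma)|=m!/2$.
\end{proposition}

\begin{proof}
The first sum in (\ref{e:gamma}) involves $m!/2$ distinct flags, and the coefficient of $F_\pi$ is a nonzero element of $\wedge^kV_{\pi([2])}$. Now fix $2\leq i\leq m-1$ and erase $V_{\pi([i])}$ from each flag in the second sum. The permutations $\pi$ and $\pi\circ(i,i+1)$ give the same face, agree at $1$, and have opposite signs. Their terms cancel, so (\ref{e:cycle}) holds.
\end{proof}

\subsection{The Lower Bound}

Let $z\in\cd^k(V)$. For a hyperplane $U$ of $V$, let $z_U$ be the chain obtained by keeping the terms of $z$ with $V_{n-1}=U$ and erasing $U$ from them. Let $\ch(z)=\{U:z_U\neq0\}$ be the set of hyperplanes that occur in $z$. The equation $\delta_{n-1}z=0$ reads
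\begin{equation}
\label{e:sum}
\sum_{U\in\ch(z)}z_U=0.
\end{equation}

\begin{claim}
\label{c:key}
Let $k\leq n-2$ and $U\in\ch(z)$. Then $z_U\in\cd^k(U)$, and every $W\in\ch(z_U)$ equals $U\cap U'$ for some $U'\in\ch(z)\setminus\{U\}$.
\end{claim}

\begin{proof}
For $j\leq n-2$ the map $\delta_j$ leaves the hyperplane of a flag in place, so $\delta_jz=0$ gives $\delta_jz_U=0$. Thus $z_U\in\cd^k(U)$. Take a flag in $\supp(z_U)$ that ends with $W$. By (\ref{e:sum}), it also lies in $\supp(z_{U'})$ for some $U'\neq U$. Hence $W\subseteq U\cap U'$, and both spaces have dimension $n-2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:min}]
We show by induction on $m\geq3$ that every nonzero $z\in\cd^k(V)$ satisfies
$$
|\ch(z)|\geq m\qquad\text{and}\qquad|\supp(z)|\geq m!/2.
$$
If $m=3$, then $k=n-1$, and each term $z_U$ of (\ref{e:sum}) is a nonzero element of $\wedge^{n-1}U$. No two terms are proportional, since $U=\{v:v\wedge z_U=0\}$. As their sum is zero, there are at least three of them. This proves both inequalities.

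If $m>3$, then by Claim \ref{c:key} the induction hypothesis applies to $z_U$ for every $U\in\ch(z)$, and
$$
|\ch(z)|\geq1+|\ch(z_U)|\geq m.
$$
Consequently
\[
|\supp(z)|=\sum_{U\in\ch(z)}|\supp(z_U)|\geq m\cdot\frac{(m-1)!}{2}=\frac{m!}{2}.\qedhere
\]
\end{proof}

\noindent
{\bf Example:} For $n=3$ and $k=1$, each plane of a nonzero cycle contains at least three of its lines, and these lines lead to three further planes. So there are at least $4\cdot3=12$ flags. The twelve flags of $\gamma$ record the incidences between the edges and the faces of the tetrahedron $p_1p_2p_3p_4$.

\section{A Basis for $\cd^k(V)$}
\label{s:basis}

In this section we build cycles out of three-term relations among linear forms, and use Claim \ref{c:key} to show that they form a basis. Let $V=\KK^n$, with standard basis $e_1,\ldots,e_n$ and coordinates $x_1,\ldots,x_n$. Write $\mb{e}=e_1\wedge\cdots\wedge e_n$ and $d=n-k$. We also allow $k=n$, by letting $\cd^n(V)=\wedge^nV$ be the coefficient space of the empty flag. With this convention, $z_U\in\cd^k(U)$ holds for $k=n-1$ as well.

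The contraction by a linear form $h$ is given by
$$
\iota_h(v_1\wedge\cdots\wedge v_p)=\sum_{i=1}^p(-1)^{i-1}h(v_i)\,v_1\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge v_p.
$$
It is linear in $h$ and satisfies $\iota_h\iota_{h'}=-\iota_{h'}\iota_h$. If $\dim W=p$, then $\iota_h$ kills $\wedge^pW$ when $h|_W=0$, and maps it onto $\wedge^{p-1}(W\cap\ker h)$ otherwise. Independent forms $h_1,\ldots,h_d$ thus define a chain
$$
[h_1|\cdots|h_d]=(\iota_{h_d}\cdots\iota_{h_1}\mb{e})\,[K_d\subset\cdots\subset K_1],
\qquad K_i=\ker h_1\cap\cdots\cap\ker h_i.
$$
For dependent forms $\iota_{h_d}\cdots\iota_{h_1}\mb{e}=0$, and we set $[h_1|\cdots|h_d]=0$.

Let $T_{n,d}$ be the set of sequences $\mb{f}=(f_1,\ldots,f_d)$ of the form
$$
f_j=x_{\alpha_j+1}+g_j,\qquad 0\neq g_j\in\langle x_1,\ldots,x_{\alpha_j}\rangle,\qquad n>\alpha_1>\cdots>\alpha_d\geq1.
$$
The $\alpha_j$ and $g_j$ are determined by $\mb{f}$, and the three forms in $R_j=\{f_j,-x_{\alpha_j+1},-g_j\}$ add up to zero. Define
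$$
c_{\mb{f}}=\sum_{h_1\in R_1,\ldots,h_d\in R_d}\ \sum_{\pi\in\ccs_d}[h_{\pi(1)}|\cdots|h_{\pi(d)}].
$$
For $d=0$ this is $\mb{e}$. For $d=1$ these are, up to sign, the basis elements of $\cd^{n-1}(V)$ found in \cite{MZ}. The sum over $\pi$ is a twisted version of the shuffle product of flags used by Orlik and Solomon \cite{OS}.

\begin{proposition}
$c_{\mb{f}}\in\cd^k(V)$.
\end{proposition}

\begin{proof}
When $K_i$ is erased for some $i<d$, the terms of $\pi$ and $\pi\circ(i,i+1)$ cancel, since contractions anticommute. When $K_d$ is erased, group together the three terms that differ only in the choice of $h_{\pi(d)}\in R_{\pi(d)}$. The remaining face does not depend on this form, and the coefficient depends on it linearly. So each group adds up to zero.
\end{proof}

\begin{claim}
\label{c:vector}
Let $k\leq n-1$, $z\in\cd^k(V)$ and $v\in V$. If at most one member of $\ch(z)$ misses $v$, then $v\in V_k$ for every flag $[V_k\subset\cdots\subset V_{n-1}]$ in $\supp(z)$.
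\end{claim}

\begin{proof}
We use induction on $n-k$. If $k=n-1$, then $\sum_Uv\wedge z_U=0$ by (\ref{e:sum}). This sum has at most one nonzero term, hence none, and so $v$ lies in every $U\in\ch(z)$.

Let $k\leq n-2$. If $v\in U\in\ch(z)$, then by Claim \ref{c:key} at most one member of $\ch(z_U)$ misses $v$. By induction, $v\in V_k$ for all flags of $z_U$. The same then holds for the exceptional hyperplane $U$, if there is one, because $z_U=-\sum_{U'\neq U}z_{U'}$.
\end{proof}

\begin{theorem}
\label{t:basis}
For $1\leq k\leq n$, the cycles $c_{\mb{f}}$ with $\mb{f}\in T_{n,n-k}$ form a basis of $\cd^k(V)$.
\end{theorem}

\begin{proof}
The case $k=n$, which includes $n=1$, is immediate. Assume $k<n$ and argue by induction on $n$. Let
$$
\cu=\big\{\ker(x_n+g):0\neq g\in\langle x_1,\ldots,x_{n-1}\rangle\big\}.
$$
This family consists of all hyperplanes that miss $e_n$, except for $\ker x_n$. We use $x_1,\ldots,x_{n-1}$ as coordinates on each $U\in\cu$ and on $\overline{V}=V/\langle e_n\rangle$. Consider the linear map
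$$
\Lambda:\cd^k(V)\longrightarrow\bigoplus_{U\in\cu}\cd^k(U),\qquad\Lambda z=(z_U)_{U\in\cu}.
$$
The theorem follows from two assertions.
\begin{enumerate}
\item
\emph{The $c_{\mb{f}}$ with $\alpha_1=n-1$ are mapped by $\Lambda$ to a basis of the target.}

Among the forms in $R_1\cup\cdots\cup R_d$, only $f_1$ has its kernel in $\cu$. Hence $\Lambda c_{\mb{f}}$ lies in the summand of $U=\ker f_1$, and comes from the terms with $\pi(1)=1$ and $h_1=f_1$. Since $\iota_{f_1}\mb{e}$ spans $\wedge^{n-1}U$, these terms give a nonzero multiple of the cycle $c_{(f_2,\ldots,f_d)}$ of $U$. Now $f_1\mapsto\ker f_1$ is a bijection onto $\cu$, and for each $f_1$ the sequence $(f_2,\ldots,f_d)$ ranges over $T_{n-1,d-1}$. The assertion follows by induction.

\item
\emph{The $c_{\mb{f}}$ with $\alpha_1<n-1$ form a basis of $\ker\Lambda$.}

By Claim \ref{c:vector}, $\ker\Lambda$ consists of the cycles all of whose flags satisfy $e_n\in V_k$. If $k=1$, all these flags have the same $V_1$, so $\delta_1z=0$ forces $z=0$. In this case $d=n-1$, and no $\mb{f}$ has $\alpha_1<n-1$.

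Let $k\geq2$. The map $\xi\mapsto\xi\wedge e_n$ embeds $\wedge^{k-1}\overline{V}$ in $\wedge^kV$, and takes $\wedge^{k-1}(V_k/\langle e_n\rangle)$ onto $\wedge^kV_k$ whenever $e_n\in V_k$. Apply it to the coefficients, and replace each subspace of $\overline{V}$ by its preimage in $V$. By (\ref{e:cycle}), this is an isomorphism $\cd^{k-1}(\overline{V})\to\ker\Lambda$. It takes the cycle $c_{\mb{f}}$ of $\overline{V}$, for $\mb{f}\in T_{n-1,d}$, to the cycle $c_{\mb{f}}$ of $V$, because $\iota_h(\xi\wedge e_n)=(\iota_h\xi)\wedge e_n$ when $h(e_n)=0$. Induction again completes the proof.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
Once $\alpha_1,\ldots,\alpha_{n-k}$ are fixed, there are $q^{\alpha_j}-1$ choices for each $g_j$. The stated sum is therefore $|T_{n,n-k}|$.
\end{proof}

\section{Concluding Remarks}
\label{s:conc}

Both the minimal support of $\cd^k(V)$ and its basis were obtained from Claim \ref{c:key}. We end with two related points.
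\begin{itemize}
\item
The proof of Claim \ref{c:key} applies unchanged to $(n-2)$-cycles of $X_V$ with constant coefficients in any abelian group. For $n=2$, a nonzero reduced $0$-cycle has at least two vertices. The induction of Section \ref{s:min} then yields at least $n$ hyperplanes and $n!$ flags, which is the Smith--Yoshiara bound. The two lower bounds thus differ only in the base case.

\item
For $k=n-1$, every cycle in the basis of Theorem \ref{t:basis} has minimal support. For which $n$, $k$ and $\KK$ is $\cd^k(V)$ spanned by its cycles of minimal support?
\end{itemize}

\end{document}
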